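\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\olp}{\overline{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A short proof of the small-area limit theorem for genus zero vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
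Gonzalez and Woodward showed that symplectic vortices on a shrinking
two-sphere subconverge to stable maps along which the moment map
averages to zero, and that every regular map of this kind is such a
limit. We give a short proof. In Coulomb gauge the average is exactly
zero before one passes to the limit, and after dividing the connection
by the area the equations extend smoothly to area zero. The theorem
then follows from Gromov compactness and the ordinary implicit
function theorem. We also prove the algebraic counterpart, which
identifies the gauged Gromov-Witten invariants for small and zero area.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic vortices couple a holomorphic curve in a Hamiltonian
manifold to a connection on its domain. Counting them gives the gauged
Gromov-Witten invariants of Cieliebak, Gaio, Mundet and Salamon
\cite{CGMS} and Mundet \cite{Mun}. The equations involve the area of
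the domain, and this paper concerns their behavior when the domain is
a sphere whose area shrinks to zero.

Let $K$ be a compact Lie group with an invariant inner product on its
Lie algebra $\kk$. Let $(X,\omega)$ be a closed Hamiltonian
$K$-manifold with moment map $\Phi: X \to \kk$ and an invariant
compatible almost complex structure $J$. Fix an area form $\Vol$ on
$\P^1$, scaled to have total area one. For $\rho>0$, a
\emph{$\rho$-vortex} is a connection $A$ on a principal $K$-bundle
$P \to \P^1$ and a section $u$ of $P(X) = P \times_K X$ such that
\begin{equation} \label{vortex}
\olp_A u = 0, \qquad F_A + \rho\, \Phi(u) \Vol = 0 .
\end{equation}
\emph{Polystable} vortices may also have sphere bubbles in the fibers.

The limit $\rho \to \infty$ was studied by Gaio and Salamon \cite{GS},
and the limit $\rho \to 0$ for linear torus actions by J.~Wehrheim
\cite{We}. Gonzalez and Woodward \cite{GW} found the limiting objects
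as $\rho \to 0$ for general $K$ and compact $X$. A \emph{polystable
zero-area vortex} is a genus zero stable map $u$ to $\P^1 \times X$,
of degree one over $\P^1$, whose principal component
$u_0 : \P^1 \to X$ satisfies
$$ \phi(u) := \int_{\P^1} \Phi(u_0) \Vol = 0 . $$
Their first main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GW}}] \label{main}
Let $\rho_\nu > 0$ tend to zero.
\begin{enumerate}
\item[(a)] Let $(A_\nu,u_\nu)$ be polystable $\rho_\nu$-vortices on a
bundle $P \to \P^1$, all in one homology class. Then $P$ is trivial.
Along a subsequence and after gauge transformations, $A_\nu$ tends to
the trivial connection in $C^0$ and $u_\nu$ Gromov converges to a
polystable zero-area vortex.
\item[(b)] Every regular stable zero-area vortex is the limit, in this
sense, of $\rho_\nu$-vortices defined for large $\nu$.
\end{enumerate}
\end{theorem}

In \cite{GW}, part (a) is obtained from Uhlenbeck compactness, from
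the arguments of Ott's compactness theorem for vortices \cite{Ott}
applied with varying area, and from an estimate of a sub-leading term.
Part (b) is obtained by a Newton iteration with $\rho$-dependent norms
and uniform right inverses, in which the quadratic term blows up like
$\rho^{-1}$ \cite[Section 6.1]{GW}.

Our proof uses none of these. We write $A = \rho a$ with $a$
coclosed, so that the second equation in \eqref{vortex} becomes
\begin{equation} \label{rescaled}
\dd a + \frac{\rho}{2} [a \wedge a] + \Phi(u_0) \Vol = 0 .
\end{equation}
On the sphere $a = *\dd f$, and $[a \wedge a] = \dd[f,\dd f]$ is
exact. So \emph{$\phi(u) = 0$ holds exactly for every solution of
\eqref{rescaled}}, and (a) reduces to Gromov compactness for ordinary
pseudoholomorphic curves. Moreover \eqref{rescaled} is smooth in
$\rho$ at $\rho = 0$, so (b) is one application of the implicit
function theorem on fixed Banach spaces. The vortices so obtained have
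the same domain as their limit. In Section \ref{smoothing} we add
that their nodes can be smoothed, by gluing at fixed area.

Several ingredients are borrowed. We use Gromov compactness in the
form due to Ivashkovich and Shevchishin \cite{IS}, which Mundet
\cite{Mun} applied to vortices for circle actions. The gauge fixing in
Lemma \ref{gauge} is an elementary case of Uhlenbeck's method
\cite{Uh}; its last step is the estimate \cite[Lemma 2.3.10]{DK}, also
used in \cite{GW}. Writing a coclosed form as $*\dd f$ to expose a
Jacobian is a familiar device for harmonic maps \cite{He}. Formal
expansions of vortices on a small sphere appear in Rink \cite{Ri}.

The second main theorem of \cite{GW} is algebraic. Let $G$ be the
complexification of $K$ and $X \subset \P(V)$ a smooth projective
$G$-variety, where $V$ is a representation of $G$. Write
$\M_n^G(\P^1,X,d)_\rho$ for the stack of $n$-marked gauged maps of
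class $d \in H_2^G(X,\Z)$ that are semistable in the sense of Mundet
\cite{MunHK} with parameter $\rho$, and $\M_n^G(\P^1,X,d)_0$ for the
stack of $0$-semistable maps.

\begin{theorem}[{\cite[Theorem 1.2]{GW}}] \label{alg}
Assume that the $0$-semistable maps have finite automorphism groups.
For all sufficiently small $\rho > 0$, the Deligne-Mumford stacks
$\M_n^G(\P^1,X,d)_\rho$ and $\M_n^G(\P^1,X,d)_0$ are equivalent,
compatibly with their relative perfect obstruction theories, and they
define the same gauged Gromov-Witten invariants.
\end{theorem}

The simplification we claim is for Theorem \ref{main}. For Theorem
\ref{alg} we keep the already brief integrality argument of \cite{GW}
and supply a step that it needs, see Remark \ref{wall}. We do not
treat the abelianization formula or the cobordism of \cite{GW}.

Throughout, $\|\cdot\|_{k,p}$ is the $W^{k,p}$ norm and $c$ is a
constant, which may change from line to line, depending only on
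$K$, $X$ and $\Vol$.

\section{Vortices and stable maps}

In this section we fix definitions and state the compactness theorem
that we use.

\subsection{Nodal vortices}

Let $\xi_X$ be the vector field generated by $\xi \in \kk$, and $j$
the complex structure of $\P^1$. In a trivialization of $P$, a
connection is a $\kk$-valued one-form $A$, and
$$ F_A = \dd A + \tfrac12 [A \wedge A], \qquad
\olp_A w = (\dd w + A_X(w))^{0,1} $$
for a map $w$ to $X$. A gauge transformation $g$ sends $(A,w)$ to
$(g^{-1} A g + g^{-1} \dd g, g^{-1} w)$. The equation $\olp_A w = 0$
says that the graph of $w$ is holomorphic for the almost complex
structure
\begin{equation} \label{JA}
J_A(\zeta,v) = (j\zeta,\ Jv + J A(\zeta)_X - A(j\zeta)_X)
\end{equation}
on $P(X) \cong \P^1 \times X$.

Let $C$ be a nodal curve of genus zero, possibly with markings, and
$u : C \to P(X)$ a stable $J_A$-holomorphic map of degree one over
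$\P^1$. One component $C_0$ projects isomorphically to $\P^1$, and we
identify the two. The remaining components, the \emph{bubbles}, are
$J$-holomorphic spheres in fibers. The pair $(A,u)$ is a
\emph{polystable $\rho$-vortex} if $A$ and the section $u_0$ given by
$C_0$ solve \eqref{vortex}. Its homology class lies in $H_2^K(X,\Z)$.
In a trivialization we write $u = (u_1,u_2)$, and regard $u_0$ as the
map $u_2|_{C_0}$ to $X$.

\subsection{Regular zero-area vortices}

Let $u$ be a polystable zero-area vortex. It is \emph{stable} if its
automorphism group is finite. For a section $v$ of $u_2^* TX$,
continuous across the nodes, let $v_0$ be its restriction to $C_0$ and
put
$$ E_u v = \int_{\P^1} \dd\Phi(v_0) \Vol, \qquad E_u^* v = E_u(Jv) . $$
Let $D_u$ be the linearized Cauchy-Riemann operator of $u_2$, taken on
each component.

\begin{definition} \label{regular}
The zero-area vortex $u$ is \emph{regular} if $(E_u,E_u^*,D_u)$, from
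$W^{1,4}$ sections to $\kk \oplus \kk \oplus L^4$, is onto.
\end{definition}

\noindent The operator in \cite[Section 3.2]{GW} has one more summand,
$\olp$ on $u_1^* T\P^1$, which is always onto. See also Remark
\ref{moving}.

\subsection{Gromov convergence}

A \emph{parametrization} of $C$ is a map $\sigma : S^2 \to C$ that
collapses finitely many disjoint circles to the nodes and is a
diffeomorphism elsewhere. We use the following standard formulation
of the Gromov topology.

\begin{definition} \label{gromov}
Stable maps $(C_\nu,u_\nu)$ \emph{Gromov converge} to $(C,u)$ if there
are parametrizations $\sigma_\nu$ and $\sigma$ under which the
markings converge, $u_\nu \circ \sigma_\nu \to u \circ \sigma$
uniformly, and on each compact set missing the circles of $\sigma$:
\begin{enumerate}
\item[(i)] there are eventually no circles of $\sigma_\nu$, and the
pulled-back complex structures converge in $C^\infty$;
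\item[(ii)] $u_\nu \circ \sigma_\nu \to u \circ \sigma$ in $C^\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1 and the remarks after it]{IS}}]
\label{compactness}
Let $J_\nu \to J_\infty$ be a uniformly convergent sequence of
continuous almost complex structures on a closed Riemannian manifold.
Let $u_\nu$ be stable $J_\nu$-holomorphic maps of genus zero, with a
fixed number of markings and with $\int |\dd u_\nu|^2$ bounded. Then a
subsequence converges to a stable $J_\infty$-holomorphic map as in
Definition \ref{gromov}, with $W^{1,p}$ for every $p < \infty$ in
place of $C^\infty$ in {\rm (ii)}.
\end{theorem}

\section{Vortices in Coulomb gauge}

In this section we put small-area vortices in the form
\eqref{rescaled}. Let $\cZ$ be the space of $\kk$-valued one-forms $a$
on $\P^1$ of class $W^{1,4}$ with $\dd{*a} = 0$. Since
$H^1(\P^1,\R) = 0$, Hodge theory gives an isomorphism
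\begin{equation} \label{hodge}
\dd : \cZ \longrightarrow \Big\{ \kk\text{-valued two-forms } \tau
\text{ of class } L^4 \ \Big|\ \int_{\P^1} \tau = 0 \Big\} .
\end{equation}

\subsection{Vanishing of the average}

\begin{proposition} \label{normal}
Let $(A,u)$ be a polystable $\rho$-vortex on $P$, with $\rho$
sufficiently small. Then $P$ has a smooth trivialization in which
$$ \dd{*A} = 0, \qquad \sup |A| \le c\rho, \qquad \phi(u) = 0 . $$
\end{proposition}

\noindent The first two properties hold for any connection with small
curvature:

\begin{lemma} \label{gauge}
Let $A$ be a smooth connection on $P \to \P^1$ with
$\eps = \sup |F_A|$ sufficiently small. Then $P$ has a smooth
trivialization in which $\dd{*A} = 0$ and $\|A\|_{1,4} \le c\eps$.
\end{lemma}

\begin{proof}
Over the discs $|z| \le 2$ and $|z| \ge 1/2$, choose sections $s_+$
and $s_-$ of $P$ that are parallel along rays from the centers. In
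polar coordinates the connection forms are
$A_\pm = \alpha_\pm \dd\theta$, where $\alpha_\pm = 0$ at $r=0$ and
$\partial_r \alpha_\pm = F_A(\partial_r,\partial_\theta)$. Hence
$|A_\pm| \le c\eps$. On the overlap write $s_- = s_+ h$. Then
$h^{-1} \dd h = A_- - h^{-1} A_+ h$ has norm at most $c\eps$. After
multiplying $s_-$ by a constant, we have $h = e^\eta$ with
$\|\eta\|_{C^1} \le c\eps$. Let $\beta$ be a fixed cutoff function
equal to $0$ near $|z| = 1/2$ and to $1$ near $|z| = 2$. The section
$s_+ e^{\beta\eta}$ joins $s_+$ to $s_-$, and so gives a global
trivialization in which $\sup |A| \le c\eps$.

Let $\Pi$ be the Hodge projection from $L^4$ one-forms onto exact
ones; its kernel consists of the coclosed forms. For $A \in L^4$ and
$\xi \in W^{1,4}(\P^1,\kk)$ of mean zero, consider the smooth map
$$ (A,\xi) \mapsto \Pi( e^{-\xi} A e^{\xi} + e^{-\xi} \dd e^{\xi} ) . $$
Its derivative in $\xi$ at the origin is the isomorphism
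$\xi \mapsto \dd\xi$. The implicit function theorem gives
$g = e^\xi$ with $\|\xi\|_{1,4} \le c\eps$ such that
$B = g^{-1} A g + g^{-1} \dd g$ is coclosed. Also
$\|B\|_{0,4} \le c\eps$.

To see that $g$ is smooth, view $K$ as a matrix group. From
$\dd g = gB - Ag$ we get
$$ \dd{*\dd g} = \dd g \wedge {*B} - \dd( (*A) g ) \in L^2 . $$
So $g \in W^{2,2} \subset W^{1,q}$ for all $q < \infty$. If
$g \in W^{k,q}$ for all $q<\infty$, the same equation gives
$g \in W^{k+1,q}$ for all $q<\infty$. Finally, by \eqref{hodge} and the
embedding $W^{1,4} \subset C^0$,
$$ \|B\|_{1,4} \le c \|\dd B\|_{0,4}
\le c \|F_B\|_{0,4} + c \|B\|_{0,4} \sup |B|
\le c\eps + c\eps \|B\|_{1,4} , $$
and for small $\eps$ the last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
By \eqref{vortex} we have $|F_A| \le \rho \sup |\Phi|$, so Lemma
\ref{gauge} gives the first two properties. Put $a = A/\rho$. As $*a$
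is closed, $a = *\dd f$ for a smooth function $f : \P^1 \to \kk$.
The star rotates one-forms by a right angle, so
$$ [a \wedge a] = [\dd f \wedge \dd f] = \dd [f,\dd f] . $$
Equation \eqref{rescaled} now shows that
$\Phi(u_0) \Vol = - \dd\big( a + \frac{\rho}{2} [f,\dd f] \big)$, and
Stokes' theorem gives $\phi(u) = 0$.
\end{proof}

\subsection{Elliptic regularity}

We record the usual bootstrapping argument, compare
\cite[Section 3]{CGMS}. On a disc, with $\tau$ a smooth real two-form,
consider the system
\begin{equation} \label{local}
\dd{*b} = 0, \qquad F_b + \Phi(w) \tau = 0, \qquad \olp_b w = 0 .
\end{equation}
It is conformally invariant. It describes the principal component of a
vortex in Coulomb gauge when $\tau = \rho \Vol$, and a bubble when
$b = 0$ and $\tau = 0$.

\begin{lemma} \label{boot}
Solutions $(b,w)$ of \eqref{local} of class $W^{1,4}$ are smooth. A
family of solutions with $b$ bounded in $C^0$, $w$ in $W^{1,4}$ and
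$\tau$ in $C^\infty$ is bounded in $C^\infty_\loc$.
\end{lemma}

\begin{proof}
The first two equations and the interior estimate for $\dd + \dd^*$
bound $b$ in $W^{1,4}_\loc$. Suppose that $b$ and $w$ are bounded in
$W^{k,4}_\loc$ for some $k \ge 1$. This space is closed under products
and composition with smooth maps, so the same estimate bounds $b$ in
$W^{k+1,4}_\loc$. The maps $w$ are equicontinuous, so we may use
coordinates on $X$. There the third equation reads
$\partial_s w + J(w) \partial_t w = \eta$, with $J(w)$ and $\eta$
bounded in $W^{k,4}_\loc$. Linear elliptic regularity with
$W^{k,4}$ coefficients \cite[Appendix B.4]{MS} bounds $w$ in
$W^{k+1,4}_\loc$.
\end{proof}

\section{The limit of vanishing area}

In this section we prove Theorem \ref{main}.

\subsection{Convergence of small-area vortices}

\begin{proof}[Proof of Theorem \ref{main} {\rm (a)}]
By Proposition \ref{normal}, $P$ is trivial, and after discarding
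finitely many terms and applying gauge transformations we have
$$ \dd{*A_\nu} = 0, \qquad \sup |A_\nu| \le c\rho_\nu, \qquad
\phi(u_\nu) = 0 . $$
By \eqref{JA}, $J_{A_\nu} \to j \times J$ uniformly. Thus for large
$\nu$ the form $\Omega = \Vol + \omega$ satisfies
$\Omega(y,J_{A_\nu} y) \ge |y|^2/2$, and so
$$ \int_{C_\nu} |\dd u_\nu|^2 \le 4 \int_{C_\nu} u_\nu^* \Omega
= 4 \big( 1 + \langle [\omega_K], d \rangle \big) . $$
Here $d$ is the common homology class and $[\omega_K]$ the equivariant
symplectic class. Theorem \ref{compactness} gives a subsequence
converging to a stable map $u : C \to \P^1 \times X$. The limit is
holomorphic for $j \times J$ and has degree one over $\P^1$.

Let $z \in \P^1$ be a point at which no bubble of $C$ is attached.
Only one point of $C$ lies over $z$, so uniform convergence of
$u_\nu \circ \sigma_\nu$ implies $u_{\nu,0}(z) \to u_0(z)$. By
dominated convergence, $\phi(u) = \lim \phi(u_\nu) = 0$.

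It remains to improve $W^{1,4}$ to $C^\infty$ in Definition
\ref{gromov} (ii). Near a point off the circles of $\sigma$, use (i)
to choose holomorphic coordinates for the pulled-back complex
structures that converge in $C^\infty$. In these coordinates
$u_\nu = (z_\nu,w_\nu)$ converges in $W^{1,4}$. The maps $z_\nu$ to
$\P^1$ are holomorphic, so they converge in $C^\infty_\loc$. The pair
$(z_\nu^* A_\nu, w_\nu)$ solves \eqref{local} with
$\tau = \rho_\nu z_\nu^* \Vol$, whether the disc lies in the principal
component of $C_\nu$ or in a bubble. By Lemma \ref{boot}, it converges
in $C^\infty_\loc$. This also shows that $A_\nu \to 0$ in
$C^\infty_\loc$ away from the attaching points of the bubbles.
\end{proof}

\subsection{Deformation to positive area}

\begin{proof}[Proof of Theorem \ref{main} {\rm (b)}]
Let $u : C \to \P^1 \times X$ be a regular zero-area vortex. We keep
$C$, its markings and $u_1$ fixed. For $\rho \in \R$, $a \in \cZ$ and
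a small $W^{1,4}$ section $v$ of $u_2^* TX$, continuous across the
nodes, put $w = \exp_{u_2} v$ and
$$ \cF(\rho,a,v) = \Big( \dd a + \frac{\rho}{2} [a \wedge a]
+ \Phi(w_0) \Vol, \ \ \Psi(v)^{-1} \olp_{\rho a} w \Big) . $$
Here $w_0 = w|_{C_0}$, the form $a$ is extended by zero to the
bubbles, and $\Psi(v)$ is parallel transport along $\exp(tv)$ for a
Hermitian connection. This is a smooth map to $L^4 \oplus L^4$.

Since $\phi(u) = 0$, \eqref{hodge} gives $a_0 \in \cZ$ with
$\dd a_0 = - \Phi(u_0) \Vol$, that is, $\cF(0,a_0,0) = 0$. The
derivative of $\cF$ in $(a,v)$ at this point is
$$ L(b,v) = ( \dd b + \dd\Phi(v_0) \Vol, \ D_u v ) . $$
Given $(\tau,\eta)$ in the target, regularity provides $v$ with
$D_u v = \eta$ and $E_u v = \int \tau$. Then
$\tau - \dd\Phi(v_0) \Vol$ has integral zero, so it equals $\dd b$ for
some $b \in \cZ$. Thus $L$ is onto. Its kernel injects into the
finite-dimensional space $\ker D_u$, so $L$ has a bounded right
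inverse.

The implicit function theorem gives a smooth path $(a_\rho,v_\rho)$
through $(a_0,0)$ with $\cF(\rho,a_\rho,v_\rho) = 0$. For small
$\rho > 0$ put
\begin{equation} \label{path}
A^\rho = \rho\, a_\rho, \qquad u^\rho = (u_1, \exp_{u_2} v_\rho) .
\end{equation}
This pair solves \eqref{vortex} on $C_0$ and is holomorphic on the
bubbles. By Lemma \ref{boot} it is smooth and tends to $(0,u)$ in
$C^\infty$ on each component. The map $u^\rho$ is stable for small
$\rho$, being nonconstant on each component on which $u$ is.
\end{proof}

\begin{remark} \label{moving}
One may weaken Definition \ref{regular} by letting $E_u$ be the
derivative of $\phi(u) = \int_C \Phi(u_2)\, u_1^* \Vol$ in both $u_1$
and $u_2$, which allows the bubbles to move along $\P^1$. The proof
covers this version as well. Add an unknown
$g \in \operatorname{Aut}(\P^1)$ near the identity, replace $\Vol$ by
$g^* \Vol$ in $\cF$, and push the resulting solution forward by $g$.
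\end{remark}

\subsection{Smoothing the nodes} \label{smoothing}

If $C$ has nodes, then so do the vortices \eqref{path}. To remove them
we use the gluing theorem for a fixed area form
\cite[Theorem 4.2.9]{GWdef}. It implies that a polystable
$\rho$-vortex $(A,u)$ is a limit of $\rho$-vortices with smooth domain
whenever the operator
\begin{equation} \label{lin}
(b,v) \mapsto \big( \dd_A b + \rho\, \dd\Phi(v_0) \Vol, \ \
\dd_A^* b + \rho\, \dd\Phi(J v_0), \ \ D_{A,u}(b,v) \big)
\end{equation}
is onto. Here $b$ is any $W^{1,4}$ one-form and $D_{A,u}$ is the
linearization of $\olp_A u$. The theorem also asks that $(A,u_0)$ have
finite automorphism group. This follows from surjectivity, because an
infinitesimal automorphism is orthogonal to the image of the second
entry.

\begin{proposition}
If $u$ is regular in the sense of Definition \ref{regular}, the
vortices in Theorem \ref{main} {\rm (b)} can be chosen without bubbles.
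\end{proposition}

\begin{proof}
In the operator \eqref{lin} for $(A^\rho,u^\rho)$, replace $b$ by
$\rho b$ and divide the first two entries by $\rho$. Identify the
spaces of sections by $\Psi(v_\rho)$. As $\rho \to 0$, the resulting
operators converge in norm to
$$ (b,v) \mapsto \big( \dd b + \dd\Phi(v_0) \Vol, \ \
\dd^* b + \dd\Phi(J v_0), \ \ D_u v \big) . $$
The image of $(\dd,\dd^*)$ consists of all pairs with mean zero, so
this limit is onto by Definition \ref{regular}. Hence \eqref{lin} is
onto for small $\rho > 0$. Smooth each $(A^{\rho_\nu},u^{\rho_\nu})$
by the gluing theorem and take a diagonal sequence.
\end{proof}

\section{Mundet stability for small area}

In this section we prove Theorem \ref{alg}, with the moduli stacks and
their obstruction theories defined as in \cite[Sections 2.3, 3.3]{GW}.

\subsection{Comparison of weights}

Every $G$-bundle on $\P^1$ reduces to the identity component, so in
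comparing stability conditions we may take $G$ connected. Fix a
maximal torus and a Borel subgroup $T \subset B \subset G$. Let
$\mathfrak{t}_\R$ be the real span of the cocharacters of $T$, with
the given inner product.

Let $P$ be a $G$-bundle on $\P^1$ and $u$ a gauged map with principal
section $u_0$. A reduction $\sigma$ of $P$ to $B$ induces a
$T$-bundle, whose degree $\deg \sigma$ is a cocharacter. Trivialize
the $B$-bundle over the generic point, and write
$u_0 = [\sum_\chi x_\chi]$ according to the weights $\chi$ of $V$. For
dominant $\lambda \in \mathfrak{t}_\R$ set
$$ m(\sigma,\lambda) = \min \{ \chi(\lambda) \mid x_\chi \ne 0 \},
\qquad
\mu_\rho(\sigma,\lambda) = (\deg \sigma, \lambda)
+ \rho\, m(\sigma,\lambda) . $$
The number $m(\sigma,\lambda)$ is the Hilbert-Mumford weight at the
generic point. Both terms of $\mu_\rho$ depend on $\sigma$ only
through the induced reduction to the parabolic subgroup $R_\lambda$
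of $\lambda$, and every parabolic reduction over a curve refines to a
Borel reduction.

The gauged map is \emph{$\rho$-semistable} if
$\mu_\rho(\sigma,\lambda) \le 0$ for all such pairs. When $P$ is
trivial, $u$ is \emph{$0$-semistable} if $m(\sigma,\lambda) \le 0$ for
all $\lambda$ and all constant $\sigma : \P^1 \to G/B$. These are the
conditions of \cite{GW}, written with dominant rather than
antidominant $\lambda$. By homogeneity and continuity it makes no
difference whether $\lambda$ is taken integral or real. If $M$ bounds
the norms of the weights of $V$, then
\begin{equation} \label{lip}
| m(\sigma,\lambda) - m(\sigma,\lambda') | \le M |\lambda - \lambda'| .
\end{equation}

\begin{proposition} \label{weights}
There is $\rho_0 > 0$, depending only on $G$, $V$ and the inner
product, such that for $0 < \rho < \rho_0$ a gauged map $(P,u)$ is
$\rho$-semistable if and only if $P$ is trivial and $u$ is
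$0$-semistable.
\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the fundamental coweights, scaled
to unit length and orthogonal to the center. For a reduction
$\sigma : \P^1 \to G/B$ of the trivial bundle, let $\sigma_i$ be its
projection to $G/R_{\lambda_i}$. The number
$n_i = -(\deg \sigma,\lambda_i)$ is a fixed positive multiple of the
degree of $\sigma_i$ in a projective embedding. So there is
$\delta > 0$, independent of $\sigma$, such that either $\sigma_i$ is
constant and $n_i = 0$, or $n_i \ge \delta$. Shrink $\delta$ so that
nonzero cocharacters have length at least $\delta$, and choose
$\rho_0$ with $\rho_0 M < \delta$.

Suppose that $P$ is nontrivial. By Grothendieck \cite{Gr}, it is
induced from a $T$-bundle of dominant degree $\xi \ne 0$. For the
corresponding reduction, \eqref{lip} gives
$\mu_\rho(\sigma,\xi) \ge |\xi|^2 - \rho M |\xi| > 0$, so $(P,u)$ is
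unstable.

Suppose that $P$ is trivial. Constant reductions have degree zero, so
$\rho$-semistability implies $0$-semistability. Conversely, let $u$ be
$0$-semistable and $(\sigma,\lambda)$ arbitrary. Write
$\lambda = \lambda_0 + \sum c_i \lambda_i$ with $\lambda_0$ central
and $c_i \ge 0$, and put
$$ \lambda' = \lambda_0 + \sum_{n_i = 0} c_i \lambda_i, \qquad
s = \sum_{n_i > 0} c_i . $$
Since $P$ is trivial, $(\deg \sigma,\lambda_0) = 0$, and therefore
$(\deg \sigma,\lambda) \le -\delta s$. The reduction to
$R_{\lambda'}$ is constant, because it is determined by the maps
$\sigma_i$ with $n_i = 0$. Hence $m(\sigma,\lambda') \le 0$, and
\eqref{lip} gives $m(\sigma,\lambda) \le M s$. Altogether
$\mu_\rho(\sigma,\lambda) \le (\rho M - \delta) s \le 0$.
\end{proof}

\begin{remark} \label{wall}
In \cite[Section 4.1]{GW} the integer $(\deg \sigma,\lambda)$ is
compared with $\rho\, m(\sigma,\lambda)$ one pair at a time. The
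second term, however, grows with $\lambda$. For $G = GL_2$,
$V = \det$, $\lambda = (N+1,N)$ and the reduction
$\mathcal{O}(-1) \subset \mathcal{O}^2$, the two terms are $-1$ and
$\rho(2N+1)$. Passing from $\lambda$ to $\lambda'$ deals with such
pairs.
\end{remark}

\subsection{Equality of invariants}

\begin{proof}[Proof of Theorem \ref{alg}]
Consider the morphism from $BG$ to the stack of $G$-bundles on $\P^1$
given by pull-back. It is smooth because $H^1(\P^1,\mathcal{O}) = 0$.
It is a monomorphism because, $G$ being affine, every morphism
$\P^1 \times S \to G$ factors through $S$. So it is an open
immersion. Thus a family of bundles over $S$, trivial on each
geometric fiber, is canonically the pull-back of a $G$-bundle
$Q \to S$.

It follows that a family of gauged maps with trivial bundles is the
same as a bundle $Q \to S$ with a family of stable maps to
$\P^1 \times Q(X)$ of degree one over $\P^1$. These are the objects of
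the quotient by $G$ of the stack of such stable maps to
$\P^1 \times X$. By Proposition \ref{weights}, for $\rho < \rho_0$ this
equivalence matches the $\rho$-semistable and $0$-semistable
substacks, in each class $d$. Both are Deligne-Mumford by the
assumption on automorphisms.

The equivalence preserves the universal marked curve $p$, its map to
$\P^1$ and its map $e$ to the stack $X/G$. On either side the relative
obstruction theory is $(Rp_* e^* T(X/G))^\vee$ with its canonical map
to the cotangent complex, so the virtual classes agree. So do the
evaluation maps $\operatorname{ev}$ and the forgetful map $f$ to the
Fulton-MacPherson space $\overline{M}_n(\P^1)$. Hence the invariants,
which are the integrals of $\operatorname{ev}^* \alpha \cup f^* \beta$
for $\alpha \in H_G(X,\Q)^n$ and $\beta \in H(\overline{M}_n(\P^1),\Q)$,
are equal.
\end{proof}

\end{document}
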